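# Lifetimes of Approximate Symmetries of Second Order Ordinary Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The approximate point symmetries of an analytic equation $y''=F(x,y,y',\epsilon)$ are counted at every order of the perturbation parameter by eight numbers, called lifetimes. A list $m_1\le\dots\le m_8$ is shown to occur if and only if $m_1=m_2=m_3=m_4$ and $m_5\le 2m_1$. Thus a nonlinearisable equation can retain four symmetries, which the exact theory forbids, but only for a limited number of orders. Symmetries of infinite lifetime are given by convergent series, and the finite lifetimes are bounded explicitly when $F$ is polynomial in $\epsilon$. The corresponding classification is obtained for Noether symmetries. The gap of the exact theory is shown to persist for equations of higher order and for systems.

## 1 Introduction

The theory of approximate symmetries used here is due to Baikov, Gazizov and Ibragimov [1]. Leach, Moyo, Cotsakis and Lemmer [13] computed the Lie symmetries of three equations to the third order in the small parameter, and their Noether symmetries to the second. They distinguished inherited symmetries, genuinely approximate symmetries and artefacts of truncation. They observed that a first order calculation does not separate these types, and they left convergence open.

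Later work includes first order classifications of approximate Lie algebras with three essential generators and of invariant second order equations [7, 14]. Tarayrah and Cheviakov [18] related unstable point symmetries to approximate generalized symmetries. Determining equations at arbitrary order are given in [16] for Noether symmetries, and different definitions of approximate symmetry are developed and compared in [4, 6, 17]. To our knowledge the possible numbers of approximate symmetries have not been determined. We determine them for all second order equations and all orders.

Consider
$$
y''=F(x,y,p,\epsilon),\qquad p=y', \tag{1.1}
$$
with $F$ real analytic for $(x,y)$ in an open rectangle $U$, $p$ in an interval and $|\epsilon|<\epsilon_0$. For $G=\xi(x,y)\partial_x+\eta(x,y)\partial_y$ put
$$
A=\xi_x+p\xi_y,\qquad B=\eta_y-p\xi_y,\qquad G^{[1]}=G+\left[\eta_x+(\eta_y-\xi_x)p-\xi_yp^2\right]\partial_p .
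$$
The second extension satisfies $G^{[2]}(y''-F)=\Delta+(B-2A)(y''-F)$, where
$$
\begin{aligned}
\Delta&=\mathcal LG-\Lambda_F(G),\qquad \Lambda_F(G)=G^{[1]}F+(2A-B)F,\\
\mathcal LG&=\eta_{xx}+(2\eta_{xy}-\xi_{xx})p+(\eta_{yy}-2\xi_{xy})p^2-\xi_{yy}p^3 .
\end{aligned} \tag{1.2}
$$
The kernel of $\mathcal L$ is the projective algebra $sl(3,\mathbb R)$.

We write $\equiv_k$ for equality modulo $\epsilon^{k+1}$. A germ $G=\sum_{i=0}^k\epsilon^iG_i$ is an *approximate symmetry of order $k$* if $\Delta\equiv_k0$. These germs form a Lie algebra $\mathfrak g_k$ modulo $\epsilon^{k+1}$, of real dimension $d_k$. Their leading terms $G_0$ form the algebra $\mathfrak s_k$ of symmetries *stable to order $k$*, of dimension $s_k$. The kernel of $G\mapsto G_0$ is $\epsilon\mathfrak g_{k-1}$, so that
$$
d_k=s_0+\dots+s_k,\qquad s_0\ge s_1\ge\cdots . \tag{1.3}
$$
These numbers are unchanged by an *equivalence*, by which we mean a local point transformation analytic in $x$, $y$ and $\epsilon$.

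An exact equation has 0, 1, 2, 3 or 8 point symmetries [19, 10]. Our main result, Theorem 2, says that the sequences $(s_k)$ which occur are precisely the nonincreasing sequences with values in $\{0,1,2,3,4,8\}$ in which *4 appears no more often than 8*. The number four is the algebraic upper bound of Kruglikov and The [11] for this geometry, a bound which no exact equation attains. Our estimates of isotropy adapt their method [11, 12].

In §2 we define the lifetimes, classify them and return to the three equations of [13]. In §3 we treat Noether symmetries. In §4 we bound the order at which truncation symmetries can be recognised, in §5 we consider other orders and systems, and §6 contains some concluding observations.

## 2 Approximate Lie symmetries: The general equation

### 2.1 The types of approximate symmetry

**Theorem 1.** *There are numbers $m_1\le\dots\le m_8$ in $\{0,1,\dots,\infty\}$ and vector fields $Y_1,\dots,Y_8$, analytic for $(x,y)\in U$ and small $|\epsilon|$, such that for every $k$ the truncations of*
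$$
\epsilon^jY_i,\qquad \max(0,k+1-m_i)\le j\le k,
$$
*form a basis of $\mathfrak g_k$ at every point. The $Y_i$ with $m_i=\infty$ are exact symmetries. For small $\epsilon\ne0$ they form a basis of the exact symmetry algebra.*

We call the $m_i$ the *lifetimes*. They are determined by
$$
s_k=\#\{i:m_i>k\},\qquad d_k=\sum_{i=1}^8\min(m_i,k+1). \tag{2.1}
$$

*Proof.* We combine the classical prolongation of the determining equations with the Smith normal form. Let $\Lambda_0+\Lambda_1p+\Lambda_2p^2+\Lambda_3p^3$ be the cubic Taylor polynomial of $\Lambda_F(G)$ at a fixed value $p_0$. Put $\sigma=\xi_{xx}$ and $\tau=\eta_{yy}$. Then $\Delta=0$ means that the higher Taylor coefficients of $\Lambda_F(G)$ vanish and that
$$
\eta_{xx}=\Lambda_0,\quad 2\eta_{xy}=\sigma+\Lambda_1,\quad 2\xi_{xy}=\tau-\Lambda_2,\quad \xi_{yy}=-\Lambda_3 . \tag{2.2}
$$
Cross-differentiation gives
$$
\begin{aligned}
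\sigma_x&=2\partial_y\Lambda_0-\partial_x\Lambda_1, & 3\sigma_y&=\partial_y\Lambda_1-2\partial_x\Lambda_2,\\
3\tau_x&=2\partial_y\Lambda_1-\partial_x\Lambda_2, & \tau_y&=\partial_y\Lambda_2-2\partial_x\Lambda_3 .
\end{aligned} \tag{2.3}
$$
Each $\Lambda_j$ is linear in the first six components of $z=(\xi,\eta,\xi_x,\xi_y,\eta_x,\eta_y,\sigma,\tau)^T$. Hence the determining equation, exact or modulo $\epsilon^{k+1}$, is equivalent to a system
$$
z_x=\Omega_1z,\qquad z_y=\Omega_2z,\qquad Cz=0 . \tag{2.4}
$$
The matrices are analytic in $(x,y,\epsilon)$ and $C$ has countably many rows.

Integrate the first equation along the horizontal through a base point, and the second along the verticals. This gives a matrix $\Phi$, analytic on $U\times(-\epsilon_0,\epsilon_0)$, such that every solution is $\Phi c$, where $c$ is its value at the base point. The remaining conditions are
$$
(\Phi_x-\Omega_1\Phi)c=0,\qquad C\Phi c=0 . \tag{2.5}
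$$
If they hold near the base point, they hold throughout $U$. Every germ of symmetry therefore extends to $U$, and the choice of point is immaterial.

The Taylor coefficients in $(x,y)$ of the rows in (2.5) generate a submodule $\mathcal N$ of $\mathcal O^8$, where $\mathcal O$ is the ring of convergent series in $\epsilon$. Every nonzero ideal of $\mathcal O$ is generated by a power of $\epsilon$. Thus there is $T\in GL(8,\mathcal O)$ such that $\mathcal NT$ is generated by the rows $\epsilon^{m_i}e_i$, with the convention $\epsilon^\infty=0$.

For $c=Tb$ the conditions (2.5) become $\epsilon^{m_i}b_i=0$. This holds modulo $\epsilon^{k+1}$. It also holds at each small value of $\epsilon$, since each generator is a finite combination of the original rows. Take for $Y_i$ the first two components of the $i$th column of $\Phi T$. ∎

The inherited and the genuinely approximate symmetries of [13] are those of infinite lifetime. Every other element of the basis is either a multiple of one of these or carries a power of $\epsilon$ which grows with $k$.

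### 2.2 The possible lifetimes

With $D=\partial_x+p\partial_y+F\partial_p$, the invariants of Tresse are
$$
I=F_{pppp},\qquad H=D^2F_{pp}-4DF_{yp}-F_pDF_{pp}+4F_pF_{yp}-3F_yF_{pp}+6F_{yy}. \tag{2.6}
$$
We use the following classical facts [19, 10]. An equation with $I=H=0$ is locally equivalent to $y''=0$. Any other equation has at most three point symmetries. Finally $I$ and $H$ are relative invariants, of weights $(\lambda,\mu)=(-2,3)$ and $(2,1)$ respectively. Infinitesimally this means that, for $\Psi=I$ or $H$ and every $G$,
$$
G^{[1]}\Psi+(\lambda A+\mu B)\Psi=-\Psi'_F[\Delta], \tag{2.7}
$$
where $\Psi'_F$ is the linearisation of $\Psi$ at $F$.

Let $\epsilon^a$ be the highest power of $\epsilon$ which divides both $I$ and $H$, with $a=\infty$ if both vanish. The number $a$ is invariant under equivalence.

**Theorem 2.** *A list $m_1\le\dots\le m_8$ in $\{0,1,\dots,\infty\}$ is the list of lifetimes of some equation (1.1) if and only if*
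$$
m_1=m_2=m_3=m_4\qquad\text{and}\qquad m_5\le 2m_1 . \tag{2.8}
$$
*The common value of the first four is $a$. Moreover $m_5>a$ if and only if $1\le a<\infty$ and the equation is equivalent, near some point, to one of*
$$
y''=\epsilon^ay^2+O(\epsilon^{a+1}),\qquad y''=\epsilon^ap^4+O(\epsilon^{a+1}). \tag{2.9}
$$

The necessity of (2.8) and the normal forms follow from three lemmas. Sufficiency is proved in §2.3.

**Lemma 1.** *Locally, $f(x,y,p)=\mathcal LY$ for some vector field $Y$ if and only if $I'_0[f]=H'_0[f]=0$. For each finite $j\le a$, equation (1.1) is equivalent to one with $F=O(\epsilon^j)$.*

*Proof.* Necessity in the first statement is (2.7) at $F=0$. Conversely, $I'_0[f]=0$ gives $f=f_0+f_1p+f_2p^2+f_3p^3$. Solving $\eta_{xx}=f_0$ and $\xi_{yy}=-f_3$ reduces us to $f_0=f_3=0$. Then
$$
H'_0[f]=2(f_{2,x}-2f_{1,y})_x+2p\,(f_{1,y}-2f_{2,x})_y .
$$
We may therefore write $f_{2,x}-2f_{1,y}=-3b''(y)$ and $f_{1,y}-2f_{2,x}=3g''(x)$. Subtraction of $\mathcal L(yg\,\partial_x+xb\,\partial_y)$ leaves an expression $f_1(x)p+f_2(y)p^2$. This is $\mathcal L(\xi(x)\partial_x+\eta(y)\partial_y)$ with $\xi''=-f_1$ and $\eta''=f_2$.

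For the second statement, the case $j=1$ is the classical criterion. Suppose that $F=\epsilon^jf+O(\epsilon^{j+1})$ with $1\le j<a$. Then $I'_0[f]=H'_0[f]=0$, so that $f=\mathcal LY$. The time-one flow of $-\epsilon^jY$ changes $F$ by $-\epsilon^j\mathcal LY+O(\epsilon^{j+1})$ and removes $f$. ∎

In particular $s_k=8$ for $k<a$.

**Lemma 2.** *Let $1\le a<\infty$. Then $s_a\le4$, with equality precisely for the equations equivalent to (2.9). For these equations*
$$
\mathfrak s_a=\langle\partial_x,\ \partial_y,\ x\partial_y,\ h\rangle,\qquad h=\alpha x\partial_x+\beta y\partial_y, \tag{2.10}
$$
*where $(\alpha,\beta)=(1,-2)$ and $(3,2)$ respectively.*

*Proof.* By Lemma 1 we may take $F=\epsilon^af+O(\epsilon^{a+1})$, so that $\mathfrak s_a\subset sl(3,\mathbb R)$. The coefficient of $\epsilon^a$ in (2.7) shows that every $G\in\mathfrak s_a$ satisfies
$$
G^{[1]}\phi+(\lambda A+\mu B)\phi=0 \tag{2.11}
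$$
for both $\phi=I'_0[f]$ and $\phi=H'_0[f]$. At least one of these is not identically zero. Call it $\phi$, and arrange by an affine transformation that $\phi\neq0$ at $x=y=p=0$.

The elements of $\mathfrak s_a$ for which $G^{[1]}$ vanishes at this point form the isotropy algebra, which has codimension at most three. They have the form
$$
G=\alpha x\partial_x+\beta y\partial_y+\gamma y\partial_x+(\delta x+\rho y)(x\partial_x+y\partial_y).
$$
At the origin (2.11) gives $\lambda\alpha+\mu\beta=0$. If $\alpha=\beta=0$, then up to terms of second order in $(x,y,p)$
$$
G^{[1]}=\gamma y\partial_x+\delta y\partial_p,\qquad A=2\delta x+\rho y+\gamma p,\qquad B=\delta x+2\rho y-\gamma p .
$$
The coefficients of $x$ and $p$ in (2.11) give $(2\lambda+\mu)\delta=(\lambda-\mu)\gamma=0$. For either pair of weights this forces $\delta=\gamma=0$. The coefficient of $y$ then gives $(\lambda+2\mu)\rho=4\rho=0$. Hence the isotropy algebra has dimension at most one, and $s_a\le4$.

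Suppose that $s_a=4$. The isotropy algebra is spanned by $h+u$. Here $h$ is one of the two fields in (2.10), and $u$ lies in the nilpotent algebra $\mathfrak u$ parametrised by $\gamma,\delta,\rho$.

On the six root vectors of $sl(3,\mathbb R)$ the operator $\operatorname{ad}h$ has the eigenvalues $\pm\alpha,\pm\beta,\pm(\alpha-\beta)$, which in both cases are $\pm1,\pm2,\pm3$. It is thus invertible on $\mathfrak u$, and a projective transformation in $\exp\mathfrak u$ removes $u$. As the eigenvalues are distinct, $\mathfrak s_a$ is then spanned by $h$ and three root vectors. These lie outside the isotropy algebra, so they are $\partial_x$, $\partial_y$ and $x\partial_y$.

Equation (2.11) for these three fields shows that $I'_0[f]$ and $H'_0[f]$ are constant. For $h$ it shows that one of the constants is zero. By Lemma 1, $f$ differs from $cy^2$ or $cp^4$, with $c\ne0$, by a term $\mathcal LY$. We remove that term as before and rescale $y$ to obtain (2.9).

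Conversely, the first equation in (2.9) admits at order $a$ the fields $\partial_x$, $h$ and
$$
\partial_y+\epsilon^a\left(\tfrac23x^3\partial_x+x^2y\partial_y\right),\qquad
x\partial_y+\epsilon^a\left(\tfrac16x^4\partial_x+\tfrac13x^3y\partial_y\right). \tag{2.12}
$$
The second admits $\partial_x$, $\partial_y$, $h$ and
$$
x\partial_y-2\epsilon^ay^2\partial_x . \tag{2.13}
$$
Both statements follow by substitution into (1.2). ∎

**Lemma 3.** *If $1\le a<\infty$, then $s_{2a}\le3$.*

*Proof.* Suppose otherwise. Then $\mathfrak s_j$ is the algebra (2.10) for all $a\le j\le2a$. Let $R=\mathbb R[\epsilon]/(\epsilon^{a+1})$, and let $\mathfrak m\subset\mathfrak g_a$ be the Lie algebra over $R$ obtained by truncating $\mathfrak g_{2a}$.

We first show that $\mathfrak m$ is free of rank four. Lift a basis of (2.10) to $\mathfrak g_{2a}$. If $\epsilon^jY\in\mathfrak g_{2a}$ and $j\le a$, then $Y\in\mathfrak g_{2a-j}$, so that its leading term belongs to (2.10). Subtracting $\epsilon^j$ times a combination of the lifts therefore raises the power of $\epsilon$. By induction the lifts generate $\mathfrak m$. They are independent over $R$ because their leading terms are independent.

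Let $K\in\mathfrak m$ have leading term $h$. Modulo $\epsilon$, the operator $\operatorname{ad}K$ on $\mathfrak m$ has the simple eigenvalues $0,-\alpha,-\beta,\alpha-\beta$, that is,
$$
0,-1,2,3\qquad\text{or}\qquad 0,-3,-2,1 .
$$
By Hensel's lemma it has an eigenbasis $K,P,Q,S$ with leading terms $h,\partial_x,\partial_y,x\partial_y$.

Eigenvalues add under the bracket. Modulo $\epsilon$, those of $[P,Q]$ and $[Q,S]$ would be $1$ and $5$ in the first case, and $-5$ and $-1$ in the second. None of these is in the corresponding list, so both brackets vanish. In the same way $[P,S]$ is a multiple of $Q$, and the multiplier has leading term one. After rescaling $S$ we have
$$
[P,Q]=[Q,S]=0,\qquad [P,S]=Q . \tag{2.14}
$$

We can now arrange that $P\equiv_a\partial_x$ and $Q\equiv_a\partial_y$. Indeed, let $P=\partial_x+\epsilon^jP_j+\cdots$ and $Q=\partial_y+\epsilon^jQ_j+\cdots$ with $1\le j\le a$. Then (2.14) gives $\partial_xQ_j=\partial_yP_j$. Hence $P_j=\partial_xY$ and $Q_j=\partial_yY$ for some field $Y$, and the flow of $-\epsilon^jY$ removes both terms.

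In the new coordinates (2.14) shows that $S-x\partial_y$ is an $R$-linear combination of $P$ and $Q$. Thus $\partial_x$, $\partial_y$ and $x\partial_y$ all belong to $\mathfrak g_a$, and (1.2) gives $F_x\equiv_aF_y\equiv_aF_p\equiv_a0$. It follows that $I\equiv_aH\equiv_a0$, contrary to the definition of $a$. ∎

For $1\le a<\infty$ the lemmas and (2.1) give $m_1=\dots=m_4=a$, $m_5\le2a$ and the normal forms. For $a=\infty$ all lifetimes are infinite by Lemma 1. For $a=0$ the classical bound $s_0\le3$ gives $m_1=\dots=m_5=0$.

### 2.3 Equations with prescribed lifetimes

Let a list satisfy (2.8), and write $a=m_1$. If $a=\infty$, take $F=0$. Otherwise take, for $p>0$,
$$
F=\epsilon^ap^{\nu}+\epsilon^{m_6}p^7+\epsilon^{m_7}yp^{10}+\epsilon^{m_8}xp^{13},\qquad \nu=4+\tfrac12\epsilon^{m_5-a}. \tag{2.15}
$$
The value $\nu_0$ of $\nu$ at $\epsilon=0$ is $4$ if $m_5>a$ and $9/2$ if $m_5=a$. For any exponent $n$,
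$$
\Lambda_{p^n}(G)=n\eta_xp^{n-1}+\left[(n-1)\eta_y-(n-2)\xi_x\right]p^n+(3-n)\xi_yp^{n+1}. \tag{2.16}
$$
Hence $K=(\nu-1)x\partial_x+(\nu-2)y\partial_y$, $\partial_y$ and $\partial_x$ are symmetries of every order below $m_6$, $m_7$ and $m_8$ respectively.

For $k<a$ we have $F\equiv_k0$ and $s_k=8$. For $a\le k<m_5$ we have $F\equiv_k\epsilon^ap^4$ and $k<2a$, so that (2.13) is a fourth symmetry of order $k$. Lemma 2 then gives $s_k=4$.

Now let $k\ge m_5$ and $G\in\mathfrak g_k$. The functions $p^n(\log p)^l$ are linearly independent. The last three terms of (2.15) contribute to $\Delta$ the powers 6–8, 9–11 and 12–14 of $p$, while all other powers are below 6. Each of these contributions must therefore vanish separately.

Among the powers below 6, consider the half-integral ones if $m_5=a$, and the coefficient of $\log p$ if $m_5>a$. At order $\epsilon^{m_5}$ we obtain $\Lambda_{p^{\nu_0}}(G_0)=0$. By (2.16), $G_0$ is a combination of $\partial_x$, $\partial_y$ and the leading term $K_0$ of $K$.

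For $k\ge m_6$ the coefficient of $K_0$ vanishes, because $\Lambda_{p^7}(K_0)=(\nu_0-7)p^7$. For $k\ge m_7$ the term $yp^{10}$ excludes $\partial_y$, and for $k\ge m_8$ the term $xp^{13}$ excludes $\partial_x$. Thus $s_k=\#\{i:m_i>k\}$ for every $k$, which completes the proof of Theorem 2. ∎

**Corollary.** *If $a<\infty$, then $d_k\le3(k+1)+6a$. Equality holds for $y''=\epsilon^ap^4$ whenever $k\ge2a-1$.*

*Proof.* The inequality follows from (2.1) and (2.8). The equation has the exact symmetries $\partial_x$, $\partial_y$ and $3x\partial_x+2y\partial_y$. For $a\ge1$ the field (2.13) is a symmetry of order $2a-1$. ∎

### 2.4 The three case studies at all orders

The oscillator $y''+\epsilon y=0$ has $a=\infty$.

The Ermakov–Pinney equation $y''+\omega^2y=\epsilon y^{-3}$ has $I=0$ and $H=72\epsilon y^{-5}$, so that $a=1$. Its exact algebra $sl(2,\mathbb R)$ cannot lie in the solvable algebra (2.10). Hence $s_k=3$ for $k\geq1$.

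The Emden–Fowler equation $y''=\epsilon y^2$ has $s_1=4$, and $\partial_x$ and $h$ are exact. If $s_2>2$, the subalgebra $\mathfrak s_2$ contains $\partial_y$. By (2.12) a lift of $\partial_y$ has the form
$$
Q=\partial_y+\epsilon\left(\tfrac23x^3\partial_x+x^2y\partial_y+Z\right)+\epsilon^2Q_2,\qquad Z\in sl(3,\mathbb R).
$$
From $[\partial_x,Q]\in\mathfrak g_2$ we obtain $2(x^2\partial_x+xy\partial_y)+[\partial_x,Z]\in\mathfrak s_1$. This is impossible, since $[\partial_x,Z]$ and all elements of $\mathfrak s_1$ have coefficients of degree at most one. Hence $s_k=2$ for $k\ge2$.

| Equation | Lifetimes | $d_k$ for $k\ge1$ |
|---|---|---|
| Oscillator | all infinite | $8k+8$ |
| Ermakov–Pinney | $1,1,1,1,1,\infty,\infty,\infty$ | $3k+8$ |
| Emden–Fowler | $1,1,1,1,2,2,\infty,\infty$ | $2k+10$ |
| $y''=\epsilon p^4$ | $1,1,1,1,2,\infty,\infty,\infty$ | $3k+9$ |

For $k=1,2,3$ the first three rows give the numbers found in [13].

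## 3 The Noether symmetries and their first integrals

Let $L(x,y,p,\epsilon)$ be analytic with $M=L_{pp}\ne0$. Its Euler–Lagrange expression is $E(L)=-M(y''-F)$, which defines $F$. Differentiating $MF=L_y-L_{xp}-pL_{yp}$ with respect to $p$ gives
$$
DM+F_pM=0 . \tag{3.1}
$$
A field $G$ is a *Noether symmetry of order $k$* if
$$
\Gamma:=G^{[1]}L+AL\equiv_kf_x+pf_y \tag{3.2}
$$
for some gauge function $f(x,y,\epsilon)$. Let $n_k$ be the dimension of the space of leading terms of these symmetries. As in (1.3), their total number is $n_0+\dots+n_k$.

Locally (3.2) is equivalent to $E(\Gamma)\equiv_k0$. The transformation rule $E(\Gamma)=G^{[2]}E(L)+(A+B)E(L)$ (see [15]) gives
$$
E(\Gamma)=-\left[G^{[1]}M+(2B-A)M\right](y''-F)-M\Delta .
$$
Thus the Noether symmetries of order $k$ are the elements of $\mathfrak g_k$ for which
$$
G^{[1]}M+(2B-A)M\equiv_k0 . \tag{3.3}
$$
This condition only adds rows to $C$ in (2.4), so Theorem 1 holds for Noether symmetries too. A Noether symmetry of infinite lifetime has an analytic gauge function, and gives the exact integral $f-\xi L-(\eta-p\xi)L_p$, analytic in $\epsilon$.

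For exact Noether symmetries see [8]. The approximate ones are described as follows.

**Theorem 3.** *A sequence is the sequence $(n_k)$ of some such Lagrangian if and only if it is nonincreasing and takes its values in $\{0,1,2,3,5\}$.*

*Proof.* Suppose first that $k\ge a$ and $n_k\ge4$. By Theorem 2 the leading terms fill the algebra (2.10). Evaluation of (3.3) for $h$ at the origin gives $2\beta-\alpha=0$, which is false in both cases. Hence $n_k\le3$ for $k\geq a$.

Now let $k<a$. By Lemma 1 we may take $F\equiv_k0$, so that all coefficients of an element of $\mathfrak g_k$ lie in $sl(3,\mathbb R)$. By (3.1), $M$ is modulo $\epsilon^{k+1}$ a function of $\epsilon$ and of the coordinates $u^1=p$, $u^2=y-xp$ on the space of lines.

On that space $G$ induces a projective field
$$
Z^i=b^i+c^i_ju^j+u^i\ell_ju^j,
$$
and (3.3) says that $Z$ preserves $M\,du^1\wedge du^2$. Put $w=M^{-1/3}$ and $\chi=\frac13\operatorname{div}Z$. The condition becomes
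$$
Zw\equiv_k\chi w . \tag{3.4}
$$
Differentiate twice, using $Z^i_{,jl}=\delta^i_j\ell_l+\delta^i_l\ell_j$ and $\chi_{,j}=\ell_j$. The terms in $\ell$ cancel, and we obtain
$$
Z^iw_{,ijl}+Z^i_{,j}w_{,il}+Z^i_{,l}w_{,ij}\equiv_k\chi w_{,jl}. \tag{3.5}
$$

If the Hessian of $w$ vanishes modulo $\epsilon^{k+1}$, then $w$ is affine. The operators $Z-\chi$ act on affine functions as $sl(3,\mathbb R)$ acts on $\mathbb R^3$. Since the leading term $w_0$ is nonzero, the map $Z\mapsto Zw-\chi w$ is onto. Its kernel is free of rank five over $\mathbb R[\epsilon]/(\epsilon^{k+1})$, so that $n_k=5$.

Otherwise let $q$ be the first nonzero coefficient in the expansion of the Hessian, and place the origin at a point where $q\ne0$. Consider a leading term $Z_0$ which vanishes there. By (3.4) its linear part is traceless, and by (3.5) it preserves the quadratic form $q(0)$. The stabiliser of a nonzero quadratic form in $sl(2,\mathbb R)$ is one-dimensional. If the linear part vanishes, the linear terms of (3.4) give $\ell=0$, so that $Z_0=0$. Hence $n_k\le2+1=3$. This proves necessity.

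For sufficiency let $l_1\le l_2\le l_3\le l_4\le\infty$ be the first orders at which the given sequence falls below 5, 3, 2 and 1. Near $y=1$, $p=0$ take
$$
L=\tfrac12p^2-\tfrac12\epsilon^{l_1}y^{-2}+\epsilon^{l_2}y^3p^5+\epsilon^{l_3}p^8+\epsilon^{l_4}xp^{11}. \tag{3.6}
$$
For $k<l_1$ this is the free particle, and $n_k=5$.

A term of degree $n$ in $p$ contributes only the degrees $n-1$, $n$ and $n+1$ to $\Gamma$. Hence (3.2) splits into the Noether condition for the first two terms and a separate condition for each of the others. The first two terms have $a=l_1$ and the exact Noether symmetries
$$
\xi(x)\partial_x+\tfrac12\xi'(x)y\partial_y,\qquad \xi'''=0 .
$$
By the first part of the proof these are the only possible leading terms for $k\ge l_1$.

For such a field the term $y^3p^5$ contributes $\frac52\xi''y^4p^4$ to $\Gamma$. When $\xi''=0$ the term $p^8$ contributes $-3\xi'p^8$, and when $\xi'=0$ the term $xp^{11}$ contributes $\xi p^{11}$. The three symmetries are therefore lost at exactly the orders $l_2$, $l_3$ and $l_4$. ∎

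For the three Lagrangians of [13] we have $M=1$, and (3.3) reads $2B\equiv_kA$. The sequences are $(5,5,\dots)$, $(5,3,3,\dots)$ and $(5,3,1,1,\dots)$. In the last case $\partial_x$ and the fields (2.12) satisfy (3.3), while $h$ does not. The totals for $k\ge1$ are $5k+5$, $3k+5$ and $k+7$.

## 4 Recognition of the truncation symmetries

By Theorem 2 a finite lifetime can be arbitrarily large. It is nevertheless bounded in terms of the degree of $F$ in $\epsilon$ alone.

**Theorem 4.** *If $F$ is a polynomial of degree at most $N$ in $\epsilon$, the sum of the finite lifetimes is at most $50N$. In particular, every symmetry stable to order $50N$ is the value at $\epsilon=0$ of an analytic family of exact symmetries.*

*Proof.* Consider linear forms in $z$ whose coefficients are analytic in $(x,y)$ and polynomial in $\epsilon$. Let $\nabla_x$ and $\nabla_y$ denote their derivatives along (2.4). Give $\epsilon$ weight one, $\sigma$ and $\tau$ weight $N$, and the other components of $z$ weight zero. By (2.2) and (2.3), each derivative raises the maximal weight of a form by at most $N$.

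Let $\mathcal R_1$ consist of the components of $Cz$ and the forms $[\nabla_x,\nabla_y]z_i$. Let $\mathcal R_{j+1}$ consist of $\mathcal R_j$ and its derivatives. The forms in $\mathcal R_j$ have weight at most $(j+2)N$, and they vanish modulo $\epsilon^{k+1}$ on $\mathfrak g_k$.

Over the field of meromorphic functions, the spans of the $\mathcal R_j$ increase strictly until they become constant. Their union therefore has a basis $\rho_1,\dots,\rho_q$ with $\rho_j\in\mathcal R_j$ and $q\le8$. Choose a nonzero $q\times q$ minor $W$ of these forms, with $W=1$ if $q=0$. If $q\le7$, its degree in $\epsilon$ is at most $(3+\dots+9)N=42N$. If $q=8$, it includes the columns of $\sigma$ and $\tau$, and its degree is at most $(3+\dots+10)N-2N=50N$.

Where $W\ne0$, the common kernel of the $\rho_j$ is a subbundle of rank $8-q$. It is preserved by (2.4), and both $C$ and the integrability conditions vanish on it. Frobenius' theorem gives $8-q$ exact symmetries there. Such points exist with $\epsilon\neq0$ arbitrarily small. By Theorem 1, $8-q\le r$, where $r$ is the number of infinite lifetimes.

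Finally fix a point of $U$ at which $W$ is a nonzero polynomial in $\epsilon$. An element of $\mathfrak g_k$ is determined by the value of $z$ there, and this value satisfies $\rho_j\equiv_k0$ for all $j$. The exponents in the Smith form of this $q\times8$ system have a sum no greater than the order of vanishing of $W$ at $\epsilon=0$. Hence
$$
d_k\le(8-q)(k+1)+50N\le r(k+1)+50N .
$$
Comparison with (2.1) for large $k$ proves the theorem. ∎

The equation $y''=\epsilon^Np^4$ has $m_5=2N$, so the linear growth in $N$ cannot be improved.

## 5 Equations of higher order and systems

Consider an analytic system $u^{(n)}=f(x,u,\dots,u^{(n-1)},\epsilon)$ with $u\in\mathbb R^m$, $n\ge2$ and $(n,m)\ne(2,1)$. Define $s_k$ by means of germs of contact symmetries. The largest and second largest dimensions, $\mathfrak M$ and $\mathfrak S$, of an exact symmetry algebra are known [9, 11]:

| $(n,m)$ | $\mathfrak M$ | $\mathfrak S$ |
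|---|---|---|
| $(3,1)$ | $10$ | $5$ |
| $(2,m)$, $m\ge2$ | $(m+2)^2-1$ | $m^2+5$ |
| $(5,1)$, $(7,1)$ | $n+4$ | $\mathfrak M-1$ |
| all others | $m^2+nm+3$ | $\mathfrak M-2$ |

We use the following parts of the exact theory.

**(a)** The system has a canonical regular normal Cartan connection $\omega$, whose infinitesimal automorphisms correspond to the contact symmetries. It takes values in the graded symmetry algebra $\mathfrak t=\bigoplus\mathfrak t_i$ of $u^{(n)}=0$. In jet coordinates it is constructed from $f$ by finitely many differentiations and algebraic normalisations [2, 3, 5], and so is analytic in $\epsilon$.

**(b)** Its curvature function $\kappa$ satisfies $\partial^*\kappa=0$. The operator $\partial^*$ preserves degrees and $\ker\partial\cap\operatorname{im}\partial^*=0$, where $\partial$ is the Lie algebra differential of $\mathfrak t_-=\bigoplus_{i<0}\mathfrak t_i$ with values in $\mathfrak t$. The class $\kappa_H$ of $\kappa$ modulo $\operatorname{im}\partial^*$ is a relative invariant. It takes values in a module $\mathbb E$ on which the $\mathfrak t_i$ with $i>0$ act trivially [3, 9, 11].

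**(c)** For $\psi\in\mathbb E$ let $\mathfrak a^\psi$ be the graded algebra with negative part $\mathfrak t_-$, with $\mathfrak a_0$ the annihilator of $\psi$ in $\mathfrak t_0$, and with $\mathfrak a_i=\{X\in\mathfrak t_i:[X,\mathfrak t_{-1}]\subset\mathfrak a_{i-1}\}$ for $i>0$. In every case in the table, $\dim\mathfrak a^\psi\le\mathfrak S$ for $\psi\ne0$ [9, 11].

**Theorem 5.** *If $(n,m)\ne(2,1)$, then for each $k$ either $s_k=\mathfrak M$ or $s_k\le\mathfrak S$.*

*Proof.* Let $a$ now be the order of vanishing of $\kappa$ in $\epsilon$. If $a=0$, then $s_k\le s_0\le\mathfrak S$.

If $k<a$, the system $dv+[\omega,v]\equiv_k0$ for the coefficients of $v$ is completely integrable. It has a solution with any initial value in $\mathfrak t$. The field $\omega^{-1}(v)$ preserves $\omega$ modulo $\epsilon^{k+1}$, and so projects to a contact symmetry of order $k$. Hence $s_k=\mathfrak M$.

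Let $k\ge a\ge1$ and write $\kappa=\epsilon^a\kappa_a+\cdots$. For $X,Y,Z\in\mathfrak t_-$ the Bianchi identity reads
$$
\sum_{\rm cyclic}\left\{[\kappa(X,Y),Z]+\kappa([X,Y],Z)-\kappa(\kappa(X,Y),Z)-\omega^{-1}(Z)\,\kappa(X,Y)\right\}=0 .
$$
At order $\epsilon^a$ the third term is absent, and the fourth has higher degree than the first two. The component of $\kappa_a$ of lowest degree therefore lies in $\ker\partial$. By (b), the coefficient $\phi$ of $\epsilon^a$ in $\kappa_H$ is not identically zero. As in (2.11), relative invariance shows that $\mathfrak s_k$ preserves $\phi$.

At $\epsilon=0$ the connection is flat. Identify it locally with the Maurer–Cartan form of a Lie group, in such a way that $\phi(e)\ne0$ at the identity $e$. For $X\in\mathfrak s_k\subset\mathfrak t$, the derivative of $\phi$ at $g$ along the left-invariant field $\operatorname{Ad}(g^{-1})X$ then vanishes.

We now argue as in [9, 12]. Suppose that the lowest component $X_i$ of $X$ has degree $i\ge0$. Take $g=\exp(t_1V_1)\cdots\exp(t_iV_i)$ with $V_j\in\mathfrak t_{-1}$. The terms of $\operatorname{Ad}(g^{-1})X$ of order less than $i$ in $t$ have positive degree, and annihilate $\phi$ identically by (b). The coefficient of $t_1\cdots t_i$ therefore shows that $[V_i,\dots[V_1,X_i]\dots]$ annihilates $\phi(e)$. Thus the graded space associated with $\mathfrak s_k$ lies in $\mathfrak a^{\phi(e)}$, and (c) gives $s_k\le\mathfrak S$. ∎

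## 6 Discussion

The regular growth observed in [13] is explained by (2.1). Eventually each further order adds as many approximate symmetries as the perturbed equation has exact ones. Theorems 2 and 3 list every way in which this regime can be reached.

The Emden–Fowler equation of [13] turns out to be exceptional. Its first order calculation gives four stable symmetries, and only the two normal forms (2.9) behave in this way. By Theorem 5, the scalar second order equation is also the only case in which the number of stable symmetries can fall strictly between the two largest exact values.

The proof of Theorem 1 also settles convergence for analytic equations. A formal symmetry valid to all orders is a combination of the convergent $Y_i$, with coefficients which are formal series in $\epsilon$ alone. The convergence is uniform on compact subsets of $U$. It does not exclude secular terms on unbounded intervals, as the oscillator shows.

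We do not claim that the constant 50 in Theorem 4 is optimal. Its best value remains open, as does the description of the pairs of sequences $(s_k)$ and $(n_k)$ which belong to a single Lagrangian.
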